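\documentclass[prd,preprint,tightenlines,nofootinbib,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{The exact number of degrees of freedom of generalized Galileons in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the degrees of freedom of arbitrary combinations of minimally covariantized Galileons and of their curvature counterterms, with coefficients depending on the scalar and on its kinetic term, in any dimension $D\geq4$. Each model is encoded in a polynomial in the extrinsic and intrinsic curvatures of the level sets of the scalar. When two second derivatives of this polynomial are proportional, regular solutions carry $D(D-3)/2+1$ degrees of freedom. Otherwise, generic regular solutions carry exactly one more. The count is nonlinear, uses no slicing, and holds for timelike and spacelike scalar gradients. For Einstein gravity plus a combination with constant coefficients, the extra mode is absent only if the model is at most quartic or is a sum of covariant Galileons. When the extra mode is present, the gradient is timelike and the gravitons are not ghosts, we prove that the characteristic polynomial is not hyperbolic in any direction. On constant-scalar slices, anisotropy then produces waves whose frequency is quadratic in the wave number.
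\end{abstract}


\maketitle

\section{Introduction}
\label{Sec1}

The Galileons \cite{NRT} are scalar theories whose flat-space field equations are of second order. Their minimal coupling to gravity generates third derivatives, which can be cancelled by curvature counterterms in any dimension $D$ \cite{DEV,DDE,DGSZ}. For $D=4$ this leads to Horndeski's theories \cite{Horndeski}. References~\cite{ZG,GLPV1,GLPV2,Lin} argued that the cancellation is not needed to avoid an additional degree of freedom (d.o.f.). The Hamiltonian evidence was obtained on slices where the scalar is constant.

Deffayet, Esposito-Far\`ese and Steer \cite{DES} examined this claim without that restriction. They showed that third time derivatives can be eliminated from the field equations of every combination of Galileons and counterterms, in every dimension, and took this as support for a single scalar mode. They also proved that the quartic model has fewer than four d.o.f.\ in $D=4$. The exact count was left open.

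Much has since been learned in four dimensions. Langlois and Noui related the absence of the extra mode to the degeneracy of a kinetic matrix, and found that quartic and quintic terms cannot be mixed freely \cite{LN1}. They also completed the Hamiltonian analysis of theories quadratic in second derivatives of the scalar \cite{LN2}. The primary constraint of the quintic models was studied in Ref.~\cite{CHKT}, and degenerate theories were classified up to cubic order in Ref.~\cite{Cubic}. These last two works decide whether a primary constraint exists, but do not complete the count. That a secondary constraint follows was proved for Lorentz-invariant scalar theories in flat space \cite{CKR}. In higher dimensions the second-order combinations are known \cite{DDE,DGSZ,EGZ}. We know of no degeneracy criterion or count there for general combinations, which are nonlinear in the curvature.

The nature of the non-degenerate models is a second open issue. Since they look degenerate on constant-scalar slices, their extra mode has been interpreted as a ``shadowy'' mode, fixed by an elliptic equation and boundary conditions \cite{Shadow1,Shadow2}. On the other hand, a higher-derivative interaction of cosmological perturbations \cite{DGGY} and singular angular speeds around black holes \cite{BDNTW} have been found when the degeneracy condition fails.

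Here we give the criterion and the exact count for the whole family of Ref.~\cite{DES}, under an explicit regularity assumption on the solution. We also determine the high-frequency behavior caused by the extra mode. Our variables are those of Refs.~\cite{GLPV1,GLPV2}, our use of disformal transformations follows Refs.~\cite{GLPV2,CHKT}, and we factor gauge directions out of the principal symbol as in Ref.~\cite{Reall}. In place of Dirac's algorithm we count the free Taylor coefficients of the general solution, a method going back to Cartan and Einstein \cite{Einstein,Seiler,KLS,Heisenberg}.

Section~\ref{Sec2} derives the degeneracy condition, first on an example and then in general. Section~\ref{Sec3} gives the number of d.o.f., and Sec.~\ref{Sec4} treats the Cauchy problem of the non-degenerate models. Two appendices contain the field equations and the proof of the counting formula.

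\section{Degeneracy condition in the general case}
\label{Sec2}

We use the mostly-plus signature and write $\varphi_\mu=\nabla_\mu\varphi$, $\varphi_{\mu\nu}=\nabla_\mu\nabla_\nu\varphi$ and $X=\varphi_\mu\varphi^\mu$. The Lagrangians of Refs.~\cite{DDE,DES} are
\begin{equation}
{\cal L}_{(n,p)}=X^p\,
\delta^{\mu_0\dots\mu_{n-2}}_{\nu_0\dots\nu_{n-2}}\,
\varphi_{\mu_0}\varphi^{\nu_0}
\prod_{a=1}^{p}{}^{(D)}\!R_{\mu_{2a-1}\mu_{2a}}{}^{\nu_{2a-1}\nu_{2a}}
\prod_{b=2p+1}^{n-2}\varphi_{\mu_b}{}^{\nu_b},
\end{equation}
where $\delta$ is the generalized Kronecker symbol, $n\leq D+1$ and $q\equiv n-2-2p\geq0$. We study the action
\begin{equation}
S=\int d^Dx\sqrt{-g}\,\Big[{}^{(D)}\!R+\sum_{n,p}f_{(n,p)}(\varphi,X)\,{\cal L}_{(n,p)}\Big],
\label{action}
\end{equation}
with smooth functions $f_{(n,p)}$.

Wherever $X\neq0$, the scalar can be taken as one of the coordinates:
\begin{equation}
ds^2=Y d\varphi^2+h_{ij}(dx^i+N^id\varphi)(dx^j+N^jd\varphi),
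\qquad Y\equiv 1/X,
\label{metric}
\end{equation}
with $i,j=1,\dots,d$ and $d\equiv D-1$. This is not a choice of Cauchy surfaces. The sign of $X$ is arbitrary, and the level sets of $\varphi$ will not be required to carry the initial data. The scalar field equation follows from the metric ones by diffeomorphism invariance.

Let a dot denote the Lie derivative along $v=\partial_\varphi-N^i\partial_i$, and let $E_{ij}=\frac12\dot h_{ij}$. We write $D_i$ and $R_{ijkl}$ for the connection and curvature of $h_{ij}$. For two-index tensors $a_1,\dots,a_q$ we define
\begin{equation}
\langle a_1\cdots a_q R^p\rangle\equiv
\delta^{i_1\dots i_{q+2p}}_{j_1\dots j_{q+2p}}\,
(a_1)_{i_1}{}^{j_1}\cdots(a_q)_{i_q}{}^{j_q}
\prod_{b=1}^p\tfrac12R_{i_{q+2b-1}i_{q+2b}}{}^{j_{q+2b-1}j_{q+2b}}.
\end{equation}
Thus $\langle R\rangle$ is the scalar curvature and $\langle E^2\rangle=(E_i{}^i)^2-E_{ij}E^{ij}$. Inside the bracket, $E$ and $R$ behave as commuting variables. We call $q+2p$ the rank of $E^qR^p$. Monomials of rank greater than $d$ give zero.

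The factor $\varphi_{\mu_0}\varphi^{\nu_0}$ projects all other indices of ${\cal L}_{(n,p)}$ on the level sets. There $\varphi_{ij}=XE_{ij}$, and Gauss's equation replaces the spacetime curvature by $R-XE^2$. Up to a boundary term, therefore,
\begin{eqnarray}
S&=&\int d\varphi\,d^dx\sqrt{|h|}\,L,\qquad L=\langle F\rangle,
\label{SF}\\
F&=&|Y|^{1/2}\Big[R+XE^2+\sum_{n,p}2^pf_{(n,p)}X^{p+q+1}E^q(R-XE^2)^p\Big].
\label{F}
\end{eqnarray}
The relation between the $f_{(n,p)}$ and the coefficients of $F$ is triangular. Hence $F$ is an arbitrary polynomial in $(E,R)$ of rank at most $d$, with coefficients depending on $(\varphi,Y)$. In particular, models without an Einstein-Hilbert term are included.

With subscripts denoting partial derivatives, we define for symmetric tensors $a$ and $b$
\begin{equation}
W(a,b)=\langle F_{EE}\,ab\rangle,\qquad
V(a,b)=\langle F_{YR}\,ab\rangle,\qquad
U(a)=\langle F_{YE}\,a\rangle.
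\end{equation}
We also view $W$ and $V$ as linear maps from symmetric tensors to their duals. For a covector $k$ of the level sets we write $\kappa=k\otimes k$ and $(k\odot s)_{ij}=k_{(i}s_{j)}$. Antisymmetry gives
\begin{equation}
W(\kappa,k\odot s)=V(\kappa,k\odot s)=0.
\label{anti}
\end{equation}
So $W\kappa$ and $V\kappa$ belong to the space $T_k$ of symmetric tensors $a^{ij}$ with $a^{ij}k_j=0$. If $W$ is invertible, then $W^{-1}(W\kappa,a)=0$ for all $a\in T_k$, and $W^{-1}$ defines a quadratic form on the quotient $T_k/W\kappa$. This quotient has dimension $D(D-3)/2$, and the form is the kinetic energy of the graviton polarizations.

The equation for $Y$ is the algebraic relation $L_Y=0$. We call a set of values $(\varphi,Y,E,R)$ satisfying it a \emph{point}. A point is \emph{regular} if
\begin{itemize}
\item[(R1)] $W$ is invertible and $\Sigma\equiv L_{YY}-W^{-1}(U,U)\neq0$;
\item[(R2)] $W^{-1}$ is definite on $T_k/W\kappa$ for some real $k\neq0$.
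\end{itemize}
By (R1), the Hessian of $L$ with respect to $(Y,E)$ is invertible. This is the usual condition for the Hamiltonian constraint to fix the lapse. By (R2), the graviton kinetic terms have a common sign. Both conditions are open.

Suppose that $X<0$ and that $W$ has the Lorentzian signature of the DeWitt metric, as it does near general relativity. Then (R2) holds for \emph{every} real $k\neq0$, because $W\kappa$ is a null vector of $W^{-1}$ and $T_k$ is orthogonal to it.

In the variables (\ref{metric}), all field equations are of second order, whatever $F$ is (see Appendix~\ref{AppA}). To write their principal symbol, we replace $D_i$ by $k_i$ and the dot by $\omega$, so that $\xi=(\omega,k)$ is a spacetime covector. For a perturbation $u=(y,s,\chi)$ of $(Y,N^i,h_{ij})$, let $e=\frac12\omega\chi-k\odot s$. The symbol is the symmetric form
\begin{equation}
P(u,u')=-W(e,e')-y\,V(\kappa,\chi')-y'\,V(\kappa,\chi)+Z(u,u').
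\label{symbol}
\end{equation}
The remainder $Z$ does not involve $y$ or $y'$, is at most linear in $\omega$, and vanishes if $(s,\chi)=(k,0)$.

The diffeomorphisms preserving $\varphi$ give $d$ null directions of $P$,
\begin{equation}
G(\xi)\epsilon=(0,\ \omega\epsilon,\ 2k\odot\epsilon).
\label{G}
\end{equation}
The map $G(\xi)$ is injective for every complex $\xi\neq0$. If $C$ is a basis of a complement to its image, then $\det P|_C=\Delta(\xi)\det(C,G)^2$, where $\Delta$ does not depend on $C$. The function $\Delta$ is rational and has no pole at $\xi\neq0$, so it is a polynomial. This is the characteristic polynomial of the theory.

Choosing the complement $s=0$, we find
\begin{equation}
\omega^{2d}\Delta=\det\begin{pmatrix}
-\frac14\omega^2W+Z&\ -V\kappa\\ -(V\kappa)^T&\ 0\end{pmatrix}.
\label{det}
\end{equation}
Thus $\Delta$ is homogeneous of degree $m=D^2-3D+4$. Up to a nonzero numerical factor, its expansion in decreasing powers of $\omega$ begins as
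\begin{equation}
\Delta=\det W\;Q(k)\,\omega^{m-4}+O(\omega^{m-5}),
\qquad
Q(k)\equiv W^{-1}(V\kappa,V\kappa).
\label{Q}
\end{equation}
The analysis therefore reduces to the study of the quartic polynomial $Q$.

\subsection{Example: ${\cal L}_{(5,0)}$ in $D=4$ dimensions}
\label{Sec2A}

Consider the Lagrangian ${}^{(4)}\!R-\frac12X+c\,{\cal L}_{(5,0)}$, with $Y=-N^2$. Then
\begin{equation}
F=NR-\frac{E^2}{N}+\frac1{2N}+\frac{c\,E^3}{N^7},
\qquad
4F_{YR}=-\frac2N,\qquad F_{EE}=-\frac2N+\frac{6c\,E}{N^7}.
\end{equation}
In an orthonormal frame with $k$ along the third axis,
\begin{eqnarray}
4V(\kappa,b)&=&-2N^{-1}k^2\,(b_{11}+b_{22}),\\
(W-4V)(\kappa,b)&=&6cN^{-7}k^2\,(E_{11}b_{22}+E_{22}b_{11}-2E_{12}b_{12}).
\end{eqnarray}
The tensors $V\kappa$ and $W\kappa$ are parallel only if the block $E_\perp$ orthogonal to $k$ has no trace-free part $E_\perp^{\rm TF}$. At $c=0$ we have $W^{-1}(a,a)=\frac N2[a_{ij}a^{ij}-\frac12(a_i{}^i)^2]$. It follows that
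\begin{equation}
Q=\frac98\,c^2N^{-13}\,|E_\perp^{\rm TF}|^2\,k^4+O(c^3),
\qquad
\Sigma=\frac1{4N^5}+O(c).
\label{Qexample}
\end{equation}
At small $c$ the points are regular, and any shear makes $\Delta$ nonzero. With ${\cal L}_{(4,0)}$ instead of ${\cal L}_{(5,0)}$, $W$ would be a multiple of $V$, and $Q$ would vanish on all backgrounds.

Regular points are equally easy to find for ${}^{(D)}\!R+c\,{\cal L}_{(n,0)}$, with any $D$, any $n$ and either sign of $X$. Under $(Y,E)\to(t^2Y,tE)$, the two parts of $L$ have degrees $1$ and $1-n$. On $L_Y=0$ this gives
\begin{equation}
\Sigma=\tfrac14 n(n-1)\,c\,|Y|^{-3/2}{\cal L}_{(n,0)}+O(c^2).
\end{equation}
The equation $L_Y=0$ can be solved for $\langle R\rangle$, and (R2) is inherited from general relativity, with $k$ timelike if $X>0$.

Moreover, ${\cal L}_{(n,p)}$ scales as $|X|^{n/2}$ at fixed $R$ and fixed extrinsic curvature $K=|X|^{1/2}E$. So regular points exist at small $|X|$ for any constant coefficients, provided the term of lowest order is a multiple of some ${\cal L}_{(n,0)}$. A standard kinetic term is enough.

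\subsection{General case: arbitrary $D$, $n$ and $p$}
\label{Sec2B}

We first decide when $Q$ vanishes at a given point.

\emph{Lemma 1.} Let $W$ be invertible. Suppose that, for an open set of pairs $(k',k'')$, the plane they span contains some $k\neq0$ with $V\kappa$ parallel to $W\kappa$. Then $V$ is a multiple of $W$.

Indeed, $V\kappa=\mu W\kappa$ means that $\mu$ is one of the finitely many eigenvalues of $W^{-1}V$. By antisymmetry, $(V-\mu W)(\kappa',\kappa'')$ depends on the pair only through $k'\wedge k''$. It therefore vanishes when the plane contains such a $k$. The product of these polynomials over all real eigenvalues $\mu$ then vanishes on an open set, so one factor vanishes identically. The tensors $k\otimes k$ span all symmetric tensors, and the lemma follows.

At a regular point, (R2) holds for an open set of $k$. On that set, $Q(k)=0$ if and only if $V\kappa$ is parallel to $W\kappa$. Lemma~1 then shows that
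\begin{equation}
Q\not\equiv0\quad\Longleftrightarrow\quad V\ \text{is not a multiple of}\ W.
\label{pointwise}
\end{equation}

We next turn this into a condition on the Lagrangian. Let $k$ be non-null. The tensors $V\kappa$ and $W\kappa$ involve only the components $E_\perp$ and $R_\perp$ in the $d-1$ directions orthogonal to $k$.

\emph{Lemma 2.} Let $D\geq4$, and fix $\varphi$, $Y$ and $k$. If $V\kappa$ and $W\kappa$ are linearly dependent for an open set of $(E_\perp,R_\perp)$, then the polynomials $F_{YR}$ and $F_{EE}$ are linearly dependent.

The hypothesis is a polynomial identity, so it holds for all $(E_\perp,R_\perp)$. In an orthonormal frame with $A=1,\dots,d-1$, choose $E_\perp={\rm diag}(x_A)$. Choose for $R_\perp$ the curvature given by Gauss's formula from ${\rm diag}(z_A)$. If $b_A$ is the projector on the $A$-th axis, then
\begin{equation}
\langle E^qR^p\,\kappa\,b_A\rangle=k^2\,q!\,(2p)!\sum_{I,J}\ \prod_{B\in I}x_B\prod_{B\in J}z_B.
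\label{diag}
\end{equation}
The sum runs over disjoint sets $I$ and $J$ of sizes $q$ and $2p$ that do not contain $A$. For $q+2p\leq d-2$, which is the range occurring in $F_{YR}$ and $F_{EE}$, these polynomials are nonzero and have distinct bidegrees. They are thus linearly independent.

Consequently $V(\kappa,b_A)$ and $W(\kappa,b_A)$ are the values of two symmetric polynomials ${\cal V}$ and ${\cal W}$ on the pairs $w_B=(x_B,z_B)$ with $B\neq A$. The linear map sending $F_{YR}$ to ${\cal V}$, and $F_{EE}$ to ${\cal W}$, is injective. If ${\cal W}=0$ there is nothing to prove. Otherwise, the hypothesis for $A=1$ and $A=2$ reads
\begin{equation}
\frac{\cal V}{\cal W}(w_2,w_3,\dots)=\frac{\cal V}{\cal W}(w_1,w_3,\dots).
\end{equation}
The ratio does not depend on its first argument. Being symmetric, it is constant. This proves the lemma.

We call the model \emph{degenerate} at $(\varphi,X)$ if $F_{YR}$ and $F_{EE}$ are linearly dependent there. Since (R1) requires $F_{EE}\neq0$, this means
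\begin{equation}
\boxed{\ \frac{\partial^2F}{\partial Y\,\partial R}=\lambda(\varphi,Y)\,\frac{\partial^2F}{\partial E^2}\ }
\label{degeneracy}
\end{equation}
for some $\lambda$. It remains to check that the equation $L_Y=0$ cannot force $Q$ to vanish in a non-degenerate model.

\emph{Lemma 3.} Let $D\geq4$. Among the regular points at which the model is not degenerate, those with $Q\not\equiv0$ form an open and dense set.

Openness is clear. For density, fix $\varphi$ and suppose that $V$ is a multiple of $W$ on an open piece of the hypersurface $L_Y=0$. There are two cases.

First, suppose that $V\neq0$ or $U\neq0$ somewhere on this piece. Pick a non-null $k$ with $V\kappa\neq0$ or $U(\kappa)\neq0$. Then $L_Y$ has a nonzero derivative along a variation $\delta R=\kappa b$ or $\delta E=\kappa$, and neither variation changes $(E_\perp,R_\perp)$. We can therefore solve $L_Y=0$ at fixed $Y$ for all $(E_\perp,R_\perp)$ in an open set. Lemma~2 shows that the model is degenerate, a contradiction.

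Second, suppose that $V=U=0$ on the whole piece. The products $\kappa b$ span the curvature tensors, since a curvature tensor is determined by its sectional curvatures. Hence $L_Y$ has zero gradient in $E$ and $R$, while $L_{YY}=\Sigma\neq0$. The piece then lies locally at constant $Y$, with $E$ and $R$ free. Lemma~2 gives the same contradiction.

Condition (\ref{degeneracy}) with $\lambda=1/4$ has a familiar meaning. A variation $\delta\varphi=\pi$ is equivalent to the diffeomorphism $-\pi v$ acting on the metric. At leading order in derivatives, this is the perturbation $-Y\pi\,u_0$ with $u_0=(2\omega,k,0)$. From Eqs.~(\ref{anti}) and (\ref{symbol}),
\begin{equation}
P(u_0,u')=\tfrac12\,\omega\,(W-4V)(\kappa,\chi').
\label{third}
\end{equation}
This is the coefficient of the third derivatives of $\varphi$ in the covariant metric equations.

If $F_{EE}=4F_{YR}$, these equations are thus of second order in both fields. So is the scalar equation. Its linearization in $g_{\mu\nu}$ is the adjoint of a second-order operator. Its linearization in $\varphi$ has order at most three by the Noether identity, and being a self-adjoint scalar operator it has even order.

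Inserting Eq.~(\ref{F}), the condition $F_{EE}=4F_{YR}$ becomes
\begin{equation}
8p\,(p+X\partial_X)f_{(n,p)}+(q+1)(q+2)\,f_{(n,p-1)}=0\qquad(p\geq1).
\label{recursion}
\end{equation}
Its constant solutions are $f_{(n,p)}=(-\frac18)^p\frac{(n-2)!}{q!\,(p!)^2}f_{(n,0)}$. These are the coefficients of the covariant Galileons of Ref.~\cite{DDE}.

\section{Counting degrees of freedom}
\label{Sec3}

\subsection{Free data and Noether identities}

Consider the formal power series solutions of the nonlinear field equations near a given one. Let $\sigma_\ell$ be the number of their independent Taylor coefficients of order at most $\ell$, modulo diffeomorphisms. A free function of $D-1$ variables has about $\ell^{D-1}/(D-1)!$ such coefficients. The number ${\cal N}$ of d.o.f.\ is accordingly defined by
\begin{equation}
\sigma_\ell=2{\cal N}\,\frac{\ell^{D-1}}{(D-1)!}+O(\ell^{D-2}).
\label{defN}
\end{equation}
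No slicing enters this definition. It is also unchanged by invertible local field redefinitions, which shift $\ell$ by a bounded amount.

We use the following form of the standard counting rule \cite{Seiler,KLS}, proved in Appendix~\ref{AppB}. Give each field $u^a$ a weight $w_a\in\{0,1\}$, such that the equation for $u^a$ has order at most $w_a+w_b$ in $u^b$. Let $P_{ab}(\xi)$ be the part of degree $w_a+w_b$ of the linearized equations. Let $r$ be the number of components of the diffeomorphism parameter. It equals $D-1$ if $\varphi$ is used as a coordinate and $D$ otherwise. A field of weight zero must be a scalar under these diffeomorphisms. If $P(\xi)$ has corank $r$ for at least one $\xi$, then
\begin{equation}
{\cal N}=\sum_aw_a-2r.
\label{count}
\end{equation}

\subsection{Non-degenerate and degenerate models}

There are three cases, which differ in the choice of variables and weights.

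\emph{(i) $V$ is not a multiple of $W$.} We give weight one to all $D(D+1)/2$ components of the metric (\ref{metric}). By Eqs.~(\ref{Q}) and (\ref{pointwise}), $\Delta\not\equiv0$, so the symbol generically has corank $D-1$. Therefore
\begin{equation}
{\cal N}=\tfrac12D(D+1)-2(D-1)=\tfrac12D(D-3)+2.
\end{equation}

Every regular point of this kind lies on a solution. To see this, take $D_iY=0$ and $D_iE_{jk}=0$ at the point, which solves the equation for $N^i$. Then solve the equation for $h_{ij}$ for $\dot E_{ij}$, using the invertibility of $W$. By Appendix~\ref{AppB}, these data extend to a formal solution, and to an analytic one if the $f_{(n,p)}$ are analytic.

\emph{(ii) Equation (\ref{degeneracy}) holds nearby, with $\lambda\neq0$.} Define $\tilde Y(\varphi,Y)$ by $\partial\tilde Y/\partial Y=4\lambda$. We choose the integration constant so that $\tilde Y$ has locally the sign of $Y$. The disformal transformation
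\begin{equation}
\tilde g_{\mu\nu}=g_{\mu\nu}+(\tilde Y-Y)\,\varphi_\mu\varphi_\nu
\end{equation}
is locally invertible and leaves $h_{ij}$, $N^i$, $E$ and $R$ unchanged. It gives $F_{EE}=4F_{\tilde YR}$. It also preserves (R1), because $L_Y=0$. The covariant equations for $(\tilde g_{\mu\nu},\varphi)$ are then of second order. We drop the tildes and give weight one to these $D(D+1)/2+1$ fields.

We must check that their symbol has corank $D$. On a solution, the perturbation $(\delta h_{ij},\delta\varphi)=(\chi_{ij},\pi)$ is gauge equivalent to one with $\delta\varphi=0$ and
\begin{equation}
\delta h_{ij}=\chi_{ij}-2\pi E_{ij},\qquad
\delta Y=-2Y\dot\pi-\dot Y\pi,\qquad
\delta N^i=-YD^i\pi.
\end{equation}
In the second variation of (\ref{SF}), the only terms with two dots come from the Hessian of $L$ in $(Y,E)$, evaluated on
\begin{equation}
(\delta Y,\delta E)=\big(-2Y\dot\pi,\ \tfrac12\dot\chi-E\dot\pi\big).
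\end{equation}
This is an invertible linear function of $(\dot\pi,\dot\chi)$. By (R1), the $(\chi,\pi)$ block of the symbol is invertible at $\xi=d\varphi$. The corank is thus $D$, and
\begin{equation}
{\cal N}=\tfrac12D(D+1)+1-2D=\tfrac12D(D-3)+1.
\end{equation}

\emph{(iii) $F_{YR}$ vanishes identically nearby.} The disformal transformation is now singular. However, $L_Y$ does not contain $R$, and by Appendix~\ref{AppA} the other equations are of first order in $Y$. We may therefore give weight zero to $Y$, and weight one to $N^i$ and $h_{ij}$. At $\xi=d\varphi$, the $(y,\chi)$ block of the symbol is
\begin{equation}
\begin{pmatrix}L_{YY}&\ \frac12U\\ -\frac12U&\ -\frac14W\end{pmatrix}.
\end{equation}
Its determinant is $\Sigma\det(-W/4)\neq0$. Hence
\begin{equation}
{\cal N}=\tfrac12D(D+1)-1-2(D-1)=\tfrac12D(D-3)+1.
\end{equation}
This case contains all sums of minimally covariantized Galileons without an Einstein-Hilbert term. For $D=4$, their primary constraint was found in Refs.~\cite{LN1,CHKT}.

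The three cases and Lemma~3 give our main result.

\begin{itemize}
\item[] \textbf{Theorem 1.} Let $D\geq4$, and consider the action (\ref{action}) on an open region of the $(\varphi,X)$ plane with $X\neq0$.

(a) If $F_{YR}=\lambda F_{EE}$, with $\lambda$ nowhere zero or identically zero, then ${\cal N}=D(D-3)/2+1$ at every regular point of a solution. For $\lambda\neq0$ the model is locally a disformal image of one with second-order field equations.

(b) If $F_{YR}$ and $F_{EE}$ are linearly independent, then ${\cal N}=D(D-3)/2+2$ at every regular point where $V$ is not a multiple of $W$. These points are open and dense among the regular ones, and each lies on a formal solution, which can be taken analytic if the $f_{(n,p)}$ are.
\end{itemize}

Regions of these types fill an open dense subset of the part of the $(\varphi,X)$ plane where regular points exist.

The polynomial $F_{EE}$ has $\lfloor\frac{D-1}2\rfloor\lfloor\frac D2\rfloor$ coefficients, and degeneracy imposes one condition fewer than this number. Of the $\lfloor\frac{D+1}2\rfloor\lfloor\frac D2+1\rfloor$ functions of $(\varphi,X)$ counted in Ref.~\cite{DES}, only $D+1$ remain free in case (ii), apart from integration constants depending on $\varphi$. For $D=10$, this leaves 11 functions out of 30.

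For $D=4$, let $a_{pq}$ be the coefficient of $R^pE^q$ in $F$. The single condition is
\begin{equation}
3\,a_{03}\,\partial_Ya_{10}=a_{02}\,\partial_Ya_{11},
\end{equation}
which is the known compatibility condition between quartic and quintic terms \cite{LN1,CHKT,Cubic}. For $D=3$ both polynomials have rank zero, so every model is degenerate.

\subsection{Constant coefficients}

Let all $f_{(n,p)}$ be constants $k_{(n,p)}$. The terms of rank zero in $4F_{YR}$ and $F_{EE}$ are, respectively,
\begin{equation}
2|Y|^{1/2}X\big[1-6k_{(4,1)}X^2\big],\qquad
2|Y|^{1/2}X\big[1+(k_{(4,0)}-2k_{(4,1)})X^2\big].
\label{rank0}
\end{equation}
If no term with $n\geq5$ is present, these are the only terms, and the model is degenerate.

Suppose now that a term with $n\geq5$ is present. Its contribution to the coefficient of $E^qR^p$ in $F$ is a constant times $|Y|^{1/2}X^{n-1-p}$, where $q=n-2-2p$. Hence some monomial of positive rank occurs in $F_{YR}$ or in $F_{EE}$, and its coefficients in the two polynomials carry the same power of $X$.

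Degeneracy on an interval of $X$ then requires the two expressions (\ref{rank0}) to have a constant ratio. This ratio can only be one, so Eq.~(\ref{recursion}) must hold for all $n$ and $p$. If it does not hold, the model is degenerate for at most finitely many values of $X$.

\begin{itemize}
\item[] \textbf{Corollary.} In any dimension $D\geq4$, the Lagrangian ${}^{(D)}\!R+\sum k_{(n,p)}{\cal L}_{(n,p)}$ is degenerate if and only if it contains only terms with $n\leq4$, or the sum is a combination of covariant Galileons. In every other case it has exactly $D(D-3)/2+2$ d.o.f.\ at generic regular points.
\end{itemize}

In particular, Einstein gravity plus ${\cal L}_{(n,0)}$ has one scalar mode for $n\leq4$ and two for $5\leq n\leq D+1$. This does not contradict the elimination of third time derivatives in Ref.~\cite{DES}. It shows that such an elimination does not determine the count: in the variables (\ref{metric}), degenerate and non-degenerate models alike have second-order equations.

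\section{Cauchy problem of the non-degenerate models}
\label{Sec4}

In this section $X<0$ and $W$ has the DeWitt signature. We work at a regular point where $V$ is not a multiple of $W$. This excludes isotropic backgrounds, on which both forms are multiples of $\langle ab\rangle$. That is why linear cosmological perturbation theory does not see the effects below.

\subsection{Absence of a hyperbolic direction}

A homogeneous polynomial $\Delta$ is hyperbolic with respect to a real covector $\zeta$ if $\Delta(\zeta)\neq0$ and all roots of $t\mapsto\Delta(\eta+t\zeta)$ are real for every real $\eta$. We need two classical facts.
\begin{enumerate}
\item If $\Delta$ is hyperbolic with respect to $\zeta$, then so is the lowest nonvanishing homogeneous term of its Taylor expansion around any real covector \cite{ABG}.
\item The directions with respect to which a polynomial is hyperbolic form an open set \cite{Garding}.
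\end{enumerate}

Assume that $\Delta$ is hyperbolic with respect to some $\zeta$. By Eq.~(\ref{Q}), the lowest term of its expansion around $d\varphi=(1,0)$ is a nonzero multiple of $Q(k)$. So $Q$ is hyperbolic with respect to all $k'$ in an open set.

For such a $k'$ and any independent $k''$, the quartic $t\mapsto Q(k''+tk')$ has a real root. The plane spanned by $k'$ and $k''$ thus contains a nonzero $k$ with $Q(k)=0$. Since (R2) holds for every real $k$, the tensors $V\kappa$ and $W\kappa$ are parallel. By Lemma~1, $V$ is a multiple of $W$, contrary to our assumption.

\begin{itemize}
\item[] \textbf{Theorem 2.} Let $X<0$ and let $W$ have the DeWitt signature. If $V$ is not a multiple of $W$, the characteristic polynomial $\Delta$ is not hyperbolic with respect to any covector.
\end{itemize}

Consider now any hypersurface whose normal $\zeta$ satisfies $\Delta(\zeta)\neq0$. By Eq.~(\ref{third}), $\Delta$ vanishes at $\omega=0$, so $\omega(\zeta)\neq0$. In the gauge $\delta N^i=0$, the linearized equations for $Y$ and $h_{ij}$ form a determined system with characteristic determinant (\ref{det}). The hypersurface is non-characteristic for this system, and there is a non-real root.

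The Lax-Mizohata theorem \cite{Lax,Mizohata} states that a non-characteristic linear Cauchy problem with smooth coefficients can be well posed in $C^\infty$ only if all characteristic roots are real. This linearized problem is therefore ill posed.

The responsible mode is physical. At a non-real root we have $\omega\neq0$, so the gauge directions (\ref{G}) are complementary to the subspace $s=0$. A null vector of the matrix in Eq.~(\ref{det}) is then not pure gauge. It is also annihilated by the full symbol, including the part coming from the momentum constraint.

\subsection{Dispersion relation on constant-scalar slices}

The level sets of $\varphi$ escape this argument because they are characteristic: $\Delta$ vanishes to fourth order at $d\varphi$. They cannot carry all the free data, which explains the smaller count of Refs.~\cite{GLPV1,GLPV2,Lin}.

On these slices the lapse obeys the algebraic equation $L_Y=0$, not an elliptic one. The non-degeneracy appears in the dispersion relation. In the gauge $s=0$, we freeze the coefficients and take $k$ large with $\omega$ of order $k^2$. The leading terms of the linearized equations of Appendix~\ref{AppA} are
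\begin{eqnarray}
\tfrac14\omega^2\,W\chi+\big(V\kappa+\tfrac12\omega U\big)y&=&0,\\
\big(-V\kappa+\tfrac12\omega U\big)(\chi)+L_{YY}\,y&=&0.
\end{eqnarray}
The first equation makes the perturbed momentum $\frac12\omega W\chi+Uy$ proportional to $V\kappa$. It is thus transverse, as the momentum constraint requires at this order.

Eliminating $\chi$ gives $\Sigma\,\omega^2+4Q=0$. For a wave $\exp(-i\Omega\varphi+ik_jx^j)$ this reads
\begin{equation}
\Omega^2=\frac{4\,Q(k)}{\Sigma}.
\label{dispersion}
\end{equation}
The frequency is quadratic in $k$ in every direction where $Q\neq0$. If $Q$ and $\Sigma$ have the same sign, these waves oscillate with unbounded group velocity. If the signs differ, their growth rate is proportional to $k^2$.

For the model of Sec.~\ref{Sec2A}, Eq.~(\ref{Qexample}) gives the proper frequency
\begin{equation}
\frac{\Omega}{N}\simeq3\sqrt2\,|c|\,X^2\,|K_\perp^{\rm TF}|\,k^2
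\end{equation}
to leading order in $c$, the limit of large $k$ being taken first. An arbitrarily small shear thus changes the high-frequency propagation.

\section{Conclusions}

The number of d.o.f.\ of a generalized Galileon is decided, in every dimension $D\geq4$, by the single equation $F_{YR}=\lambda F_{EE}$. Its solutions are the disformal images of second-order theories and the singular family $\lambda=0$, and they have one scalar mode. All other models have exactly two at generic regular points. For a timelike gradient and ghost-free gravitons, the latter models have no hyperbolic direction, and their constant-scalar slices support the waves (\ref{dispersion}).

These statements are local and concern the vacuum equations. They do not cover points where $X=0$, where regularity fails, or on the boundary of the zero set of $\lambda$. The ill-posedness is established for the gauge-fixed linearized equations on non-characteristic hypersurfaces. We have not decided whether the non-degenerate models have a well-posed evolution on the level sets of $\varphi$ when $Q/\Sigma\geq0$. Equation~(\ref{dispersion}) shows that such an evolution would be partly of Schr\"odinger type.

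\appendix

\section{Field equations in variables adapted to the scalar}
\label{AppA}

Under a variation $(y,s,\chi)$, and up to terms without derivatives of the variation,
\begin{equation}
\delta E_{ij}=\tfrac12\dot\chi_{ij}-D_{(i}s_{j)},\qquad
\delta R=-DD\chi.
\end{equation}
The second relation holds inside a bracket. Here $DD$ stands for $D_iD^j$, with its two indices contracted with the Kronecker symbol. Any derivative $D$ acting on $R$ inside a bracket vanishes by the Bianchi identity.

Varying Eq.~(\ref{SF}) and integrating by parts, we obtain
\begin{eqnarray}
{\cal E}_Y&=&\langle F_Y\rangle,\\
{\cal E}^i&=&D_j\Pi^{ij},\qquad \Pi^{ij}b_{ij}\equiv\langle F_E\,b\rangle,\\
{\cal E}^{ij}b_{ij}&=&-\tfrac12\langle(F_E)\dot{}\;b\rangle-\langle(DDF_R)\,b\rangle+\dots,
\label{Eij}
\end{eqnarray}
where the omitted terms are algebraic in $(\varphi,Y,E,R)$.

Third derivatives of the metric could arise in Eq.~(\ref{Eij}) in two ways. Since $\dot R=-2DDE$ up to algebraic terms, the first bracket contributes $+\langle F_{ER}\,(DDE)\,b\rangle$. The second bracket contributes the opposite amount. Therefore
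\begin{equation}
{\cal E}^{ij}b_{ij}=-\tfrac12W(\dot E,b)-V(DDY,b)-\tfrac12U(b)\,\dot Y+\dots,
\label{Eij2}
\end{equation}
where the remaining terms depend only on $\varphi$, $Y$, $D_iY$, $E$, $R$ and the curl $D_{[i}E_{j]k}$. Similarly, ${\cal E}^i$ is linear in $D_iY$ and in this curl, with coefficients depending on $(\varphi,Y,E,R)$.

All equations are thus of second order. Their principal parts are
\begin{eqnarray}
\delta{\cal E}_Y&=&-V(\kappa,\chi),\\
s'_i\,\delta{\cal E}^i&=&W(e,k\odot s')+\dots,\\
\chi'_{ij}\,\delta{\cal E}^{ij}&=&-\tfrac12\omega\,W(e,\chi')-y\,V(\kappa,\chi')+\dots.
\end{eqnarray}
The dots are linear in $\delta R=-\kappa\chi$ and in the curl $k_{[i}e_{j]k}$. They do not contain $y$ and are at most linear in $\omega$. They vanish for $(s,\chi)=(k,0)$, for which $e=-\kappa$.

Adding the three lines gives Eq.~(\ref{symbol}). The form $P$ is symmetric because the equations derive from an action.

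\section{Proof of the counting formula}
\label{AppB}

Assign the level $|\beta|-w_a$ to the Taylor coefficient $\partial^\beta u^a$, and the level $|\beta|+w_a$ to the equation $\partial^\beta{\cal E}_a=0$, both taken at the base point. An equation of level $\ell$ involves coefficients of level at most $\ell$. Let $C_j=\binom{j+D-1}{D-1}$ be the number of monomials of degree $j$ in $D$ variables.

Fix coefficients of level at most one that solve the equations of level at most one. They determine $P(\xi)$. The corank assumption is an open condition on them, since the corank is always at least $r$.

For $\ell\geq2$, the equations of level $\ell$ are affine in the coefficients of level $\ell$. Their linear part is $P(\partial)$ acting on homogeneous polynomials. A linear relation among these linear parts is a row vector $t(\xi)$ of homogeneous polynomials, with $\deg t^a=\ell-w_a$, such that $tP=0$.

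Let $G(\xi)$ be the symbol of the gauge transformations. It is given by Eq.~(\ref{G}), or by $\delta g_{\mu\nu}=2\xi_{(\mu}\epsilon_{\nu)}$ in the covariant variables. In both cases it is injective for all complex $\xi\neq0$, and it vanishes on the fields of weight zero. The Noether identities give $G^TP=0$.

Since $P$ has generic corank $r$, we have $t=G\rho$ for some rational $\rho$. By injectivity, $\rho$ has no pole at $\xi\neq0$. A nonconstant denominator would vanish on a complex hypersurface, so $\rho$ is a polynomial, homogeneous of degree $\ell-2$. There are thus exactly $rC_{\ell-2}$ independent relations.

Now apply $\rho(\partial)$ to the Noether identities. The result expresses $t^a(\partial){\cal E}_a$ at the base point as a combination of equations of level less than $\ell$. When those hold, every linear relation is also satisfied by the inhomogeneous terms. The equations of level $\ell$ are therefore solvable, and leave
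\begin{equation}
\sum_a\big(C_{\ell+w_a}-C_{\ell-w_a}\big)+rC_{\ell-2}
\end{equation}
coefficients free. By induction, the data extend to formal solutions.

When all weights equal one, the same argument shows that there is no relation at level one. The system is then formally integrable. If it is also analytic, each finite jet of a formal solution is the jet of an analytic solution \cite{Goldschmidt}.

Finally, consider a diffeomorphism whose parameter $\epsilon$ is homogeneous of degree $\ell+2$. It leaves the levels below $\ell$ unchanged and shifts level $\ell$ by $G(\partial)\epsilon$. This shift is injective, because the Killing vectors of a flat metric have degree at most one. It removes $rC_{\ell+2}$ coefficients. The parameters of low degree affect only a bounded number of coefficients. Hence, counting by level,
\begin{eqnarray}
\sigma_\ell&=&\sum_{j=2}^{\ell}\Big[\sum_a\big(C_{j+w_a}-C_{j-w_a}\big)-r\big(C_{j+2}-C_{j-2}\big)\Big]+O(1)\nonumber\\
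&=&\Big(2\sum_aw_a-4r\Big)\frac{\ell^{D-1}}{(D-1)!}+O(\ell^{D-2}).
\end{eqnarray}
Level and order differ by at most one, so comparison with Eq.~(\ref{defN}) proves Eq.~(\ref{count}).

\end{document}
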